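# A one-step proof of the Andreatta–Wiśniewski spannedness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andreatta and Wiśniewski proved that if a contraction of a log terminal variety is supported by $K_X+rL$, then $L$ is relatively spanned along every fibre of dimension less than $r+1$, or at most $r+1$ if the contraction is birational. We prove this with one log resolution and one Hilbert polynomial. The only deep inputs are resolution of singularities and Kawamata–Viehweg vanishing on a smooth variety. The proof needs the hypotheses on singularities and fibre dimension only at the point in question.

## 1. Introduction

We work over $\mathbb C$. A *pair* $(X,\Delta)$ is a normal variety $X$ with an effective $\mathbb Q$-divisor $\Delta$ such that $K_X+\Delta$ is $\mathbb Q$-Cartier. We write $\dim_xF$ for the largest dimension of an irreducible component of $F$ through $x$.

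**Theorem 1.** *Let $(X,\Delta)$ be a pair, $\varphi\colon X\to Z$ a projective surjective morphism of varieties, and $L$ a $\varphi$-ample Cartier divisor. Let $r$ be a rational number such that $-(K_X+\Delta+rL)$ is $\varphi$-nef. Let $x\in X$ be a closed point at which $(X,\Delta)$ is klt, and let $F$ be the fibre through $x$. Assume that either*

*(a) $\dim_xF<r+1$, or*

*(b) $\varphi$ is birational and $\dim_xF\le r+1$.*

*Then $\varphi^*\varphi_*\mathcal O_X(L)\to\mathcal O_X(L)$ is surjective at $x$.*

The main theorem of Andreatta and Wiśniewski [AW, Introduction and Theorem 5.1] is a special case. There $\Delta=0$, $X$ is log terminal, $K_X+rL$ is $\varphi$-trivial, and the bound is imposed on $\dim F$.

### Previous proofs

The proof in [AW] applies Kollár's modified base point freeness method [K] twice. The first application shows that the base locus of $L$ contains no component of $F$. Vertical slicing then confines the base locus to $F$. Bertini theorems and the Cohen–Macaulay property show that a general member of $|L|$ is reduced and irreducible, and the second application of Kollár's method shows that it is log terminal. The theorem follows by induction, restricting to that member. The case $\dim Z=0$ is taken from classification results of Kobayashi–Ochiai type.

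Andreatta and Mella [AM, §3.3] give an account in terms of log canonical centres and non-vanishing on log Fano varieties.

The most general result I know is due to Fujino [F]. He proves spannedness when $\dim F<r+1$ for log canonical and quasi-log canonical pairs, and deduces the birational klt case. His proof is also inductive. It uses Fujita's theory of $\Delta$-genera, together with adjunction and vanishing for quasi-log schemes, which rest on mixed Hodge theory. I do not reprove his extension beyond klt singularities.

### What is new

The new step is to reach a component of the base locus directly. Let $W$ be a component of $\operatorname{Bs}|L|\cap F$ through $x$, and put $d=\dim_xF$ and $w=\dim W$. Near its generic point, $W$ is the zero set of $d-w$ sections of $L$ and some functions from $Z$. We put the sections and *high powers* of the functions into a single ideal. Its log canonical threshold along $W$ is at most $d-w+\varepsilon$.

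Making $W$ a log canonical centre therefore uses only about $d-w$ copies of $L$. A Hilbert polynomial argument on $W$ needs $w-1$ more. The total is $d-1$, which is less than $r$.

This removes both slicing arguments, the separate non-vanishing theorem, the study of a general member of $|L|$, the induction on the fibre dimension, and the classification results. No subadjunction, $\Delta$-genera or quasi-log schemes take their place. The pointwise form of Theorem 1 comes at no extra cost.

The remaining ingredients are known. Producing a log canonical centre in the base locus and lifting a section from it is the Kawamata–Shokurov method. We use it at a generic point, as in [K] and [AW]. Counting zeros of a Hilbert polynomial is classical and is also used in [AW, §3]. Lemma 2 below is an instance of the subadditivity of log canonical thresholds (see [DK], [M], and [T] for singular varieties), and we give a direct proof. Approximating a threshold by adding a high power of another ideal is a familiar device; see for example [dFM].

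## 2. Tools

If $\mu\colon Y\to X$ is a resolution and $E\subset Y$ is a prime divisor, its *log discrepancy* is
$$a(E)=1+\operatorname{ord}_E\bigl(K_Y-\mu^*(K_X+\Delta)\bigr).$$
If $E$ is not $\mu$-exceptional, then $a(E)\le1$. If $(X,\Delta)$ is klt at some point of $\mu(E)$, then $a(E)>0$.

We use the following two standard theorems.

**Resolution** ([H]; see also [KW]). Given a pair $(X,\Delta)$ and a nonzero ideal sheaf $\mathfrak a$, there is a projective birational morphism $\mu\colon Y\to X$ with $Y$ smooth and $\mathfrak a\mathcal O_Y=\mathcal O_Y(-G)$, such that the exceptional locus, $G$ and the strict transform of $\Delta$ are supported on a simple normal crossing divisor. It can be chosen so that $-P_0$ is $\mu$-ample for some effective exceptional divisor $P_0$.

**Vanishing** (Kawamata–Viehweg; [KMM, Theorem 1-2-3]). Let $Y$ be a smooth variety, projective over an affine variety $Z$. Let $\Theta$ be a $\mathbb Q$-divisor with simple normal crossing support and coefficients in $[0,1)$. If $N$ is an integral divisor and $N-K_Y-\Theta$ is ample over $Z$, then $H^i(Y,N)=0$ for all $i>0$.

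We also need one local computation.

**Lemma 2.** *Let $(X,\Delta)$ be an affine pair. Let $h_1,\dots,h_\ell$ be regular functions whose common zero set is a nonempty irreducible set $W\ne X$. Put $\mathfrak a=(h_1^{m_1},\dots,h_\ell^{m_\ell})$, with positive integers $m_i$. Let $\mu\colon Y\to X$ be a resolution with $\mathfrak a\mathcal O_Y=\mathcal O_Y(-G)$. Then some component $E$ of $G$ satisfies $\mu(E)=W$ and*
$$\frac{a(E)}{\operatorname{ord}_EG}\le\sum_{i=1}^{\ell}\frac1{m_i}.$$

*Proof.* Put $g_i=h_i^{m_i}$ and $n=\dim X$. The morphism $\mu$ factors through the normalized blow-up of $\mathfrak a$, which is finite over $X\times\mathbb P^{\ell-1}$. On the normalized blow-up, the preimage of $W$ is a divisor. Choose a component that maps onto $W$, and let $E\subset Y$ be its strict transform. Put $b=\operatorname{ord}_EG$, and renumber so that $\operatorname{ord}_Eg_1=b$.

The map $E\to X\times\mathbb P^{\ell-1}$ is generically finite onto its image. So, after renumbering $g_2,\dots,g_\ell$, the field $\mathbb C(E)$ has a transcendence basis consisting of the restrictions of
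$$g_2/g_1,\ \dots,\ g_q/g_1,\ u_{q+1},\ \dots,\ u_n,$$
for some $q\ge1$ and some regular functions $u_j$ on $X$. These restrictions are nonzero, so $\operatorname{ord}_Eg_i=b$ for $i\le q$.

Let $\theta=dh_1\wedge\dots\wedge dh_q\wedge du_{q+1}\wedge\dots\wedge du_n$. Then
$$\frac{m_1\cdots m_q}{h_1\cdots h_q}\,\theta
=d\log g_1\wedge\Bigl(d\log\frac{g_2}{g_1}\wedge\dots\wedge d\log\frac{g_q}{g_1}\wedge du_{q+1}\wedge\dots\wedge du_n\Bigr).$$
The form in parentheses is regular at the generic point of $E$, and it restricts to a nonzero top form on $E$. The form $d\log g_1$ has a logarithmic pole along $E$ with residue $b\neq0$. Hence the right side has a pole of order exactly one along $E$. Thus $\theta\ne0$ and
$$1+\operatorname{ord}_E\theta=\sum_{i\le q}\operatorname{ord}_Eh_i=\sum_{i\le q}\frac b{m_i}.$$

Use $\theta$ to define both $K_X$ and $K_Y$. Since $\theta$ is regular on the smooth locus of $X$, the divisor $K_X+\Delta$ is effective, and so is its pull-back. Therefore $a(E)\le1+\operatorname{ord}_E\theta$. ∎

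## 3. Proof of Theorem 1

We may assume that $Z$ is affine. We must then find a section of $L$ that does not vanish at $x$. Below, "nef" and "ample" mean over $Z$.

Case (b) reduces to case (a). Indeed, if $\varphi$ is birational then $\varphi_*\mathcal O_X(-L)\ne0$, so there is an effective divisor $T\sim-L$. Replace $(\Delta,r)$ by $(\Delta+\delta T,\,r+\delta)$, with $\delta>0$ rational and so small that the pair stays klt at $x$.

We may also assume $F\neq X$. If $F=X$, replace $\varphi$ by $X\times\mathbb A^1\to Z\times\mathbb A^1$ and $x$ by $(x,0)$, and pull back $\Delta$ and $L$.

Put
$$d=\dim_xF,\qquad \varepsilon=\tfrac12(r+1-d)>0.$$
Let $B$ be the common zero set of all sections of $L$, and **suppose that $x\in B$**. Let $W$ be an irreducible component of $B\cap F$ through $x$, with its reduced structure. Put $w=\dim W$ and $e=d-w\ge0$.

### Step 1. An ideal that isolates $W$

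There are sections $s_1,\dots,s_e\in H^0(X,L)$ such that $W$ is an irreducible component of $F\cap\{s_1=\dots=s_e=0\}$.

To see this, note that an irreducible closed subset of $F$ strictly containing $W$ is not contained in $B$. So we can choose each $s_j$ not to vanish identically on any component of $F\cap\{s_1=\dots=s_{j-1}=0\}$ that strictly contains $W$. After $j\le e$ choices, every component containing $W$ has dimension at most $d-j$. For $j=e$ this is the claim.

Let $f_1,\dots,f_k$ be the pull-backs to $X$ of generators of the maximal ideal of $\varphi(x)$. Fix a positive integer $M\ge k/\varepsilon$, and define
$$\mathfrak a=(s_1,\dots,s_e,\ f_1^M,\dots,f_k^M)\subset\mathcal O_X,$$
reading the $s_j$ in local trivializations of $L$. Then $W$ is an irreducible component of the zero set of $\mathfrak a$. Also $\mathfrak a\neq0$, since $F\ne X$.

Take a resolution $\mu\colon Y\to X$ of $(X,\Delta)$ and $\mathfrak a$ as in §2, with simple normal crossing divisor $\sum E_i$. Write
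$$H=\mu^*L,\qquad \mathfrak a\mathcal O_Y=\mathcal O_Y(-G),\qquad G=\sum b_iE_i,\qquad a_i=a(E_i).$$
If $\mu(E_i)\supseteq W$, then $a_i>0$ because $x\in W$. For such $i$, we have $b_i>0$ exactly when $\mu(E_i)=W$.

The generators of $\mathfrak a$ give a surjection
$$\mathcal O_Y^{\oplus e}\oplus\mathcal O_Y(H)^{\oplus k}\to\mathcal O_Y(H-G).$$
On any complete curve, at least one summand maps nontrivially. Since $H$ is nef, it follows that $H-G$ is nef.

Let $P=\sum p_iE_i$ be a positive rational multiple of $P_0$, so small that $\varepsilon H-P$ is ample and $p_i<a_i$ whenever $\mu(E_i)\supseteq W$. Set
$$c=\min\Bigl\{\frac{a_i-p_i}{b_i}\ :\ \mu(E_i)=W\Bigr\},$$
and let $S$ be the sum of all the $E_i$ with $\mu(E_i)=W$ that attain this minimum. Lemma 2, applied on a small affine neighbourhood of the generic point of $W$, gives
$$0<c\le e+\frac kM\le d-w+\varepsilon.\tag{1}$$

### Step 2. Vanishing

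Put $\gamma_i=a_i-p_i-cb_i$, and define
$$D=S+\sum(\lceil\gamma_i\rceil-1)E_i,\qquad \Theta=\sum(\lceil\gamma_i\rceil-\gamma_i)E_i.$$
These divisors have three properties.

1. Both $D$ and $\Theta$ have coefficient $0$ along each component of $S$, since there $\gamma_i=0$.
2. $D$ has coefficient $\ge0$ along every other $E_i$ with $\mu(E_i)\supseteq W$, since there $\gamma_i>0$.
3. $D$ has coefficient $\le0$ along every non-exceptional $E_i$. This follows from property 1 and $\gamma_i\le a_i\le1$.

Let $t\ge1-w$ be an integer, and put $A_t=(D-S+tH)-K_Y-\Theta$. Since $K_Y=\mu^*(K_X+\Delta)+\sum(a_i-1)E_i$, we have
$$A_t=-\mu^*(K_X+\Delta+rL)+c(H-G)+(t+r-c-\varepsilon)H+(\varepsilon H-P).$$
By (1),
$$t+r-c-\varepsilon\ \ge\ r+1-d-2\varepsilon=0.$$
So the first three summands are nef and the last is ample. Hence $A_t$ is ample, and $H^i(Y,D-S+tH)=0$ for $i>0$.

For small rational $\delta>0$, the divisor
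$$(D+tH)-K_Y-\bigl(\Theta+(1-\delta)S\bigr)=A_t+\delta S$$
is also ample. By property 1, the coefficients of $\Theta+(1-\delta)S$ lie in $[0,1)$. Hence also $H^i(Y,D+tH)=0$ for $i>0$.

The reduced scheme $S$ lies over the point $\varphi(x)$, so it is projective over $\mathbb C$. Therefore
$$\chi(t)=\chi\bigl(S,\mathcal O_S(D+tH)\bigr)$$
is a polynomial in $t$. The two vanishing statements and the exact sequence
$$0\to\mathcal O_Y(D-S+tH)\to\mathcal O_Y(D+tH)\to\mathcal O_S(D+tH)\to0$$
give
$$\chi(t)=\dim\frac{H^0(Y,D+tH)}{H^0(Y,D-S+tH)}\qquad\text{for } t\ge1-w.$$

By property 3 and the normality of $X$, the sheaf $\mathcal I=\mu_*\mathcal O_Y(D)$ is an ideal in $\mathcal O_X$. The numerator above is $H^0(X,\mathcal I(tL))$. By property 1, a section $s$ in this space lies in the denominator exactly when $\mu^*s$ vanishes on every component of $S$. Each of these components maps onto $W$, so the condition says that $s|_W=0$. We conclude that
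$$\chi(t)=\dim\operatorname{im}\Bigl(H^0(X,\mathcal I(tL))\to H^0(W,tL|_W)\Bigr)\qquad\text{for all integers }t\ge1-w.\tag{2}$$

### Step 3. Counting zeros

By properties 1 and 2, $\mathcal I$ is the unit ideal at the generic point of $W$. For $t\gg0$ the sheaf $\mathcal I(tL)$ is globally generated, so (2) gives
$$0<\chi(t)\le h^0(W,tL|_W).$$
Thus $\chi$ is a nonzero polynomial of degree at most $w$, with positive leading coefficient.

Since $W\subseteq B$, formula (2) gives $\chi(1)=0$. If $w=0$, this is already a contradiction.

Suppose $w\ge1$. Negative multiples of an ample divisor have no nonzero sections on the positive-dimensional projective variety $W$. So (2) also gives $\chi(-j)=0$ for $1\le j\le w-1$. We have found $w$ distinct zeros, and therefore
$$\chi(t)=\alpha\,(t-1)\prod_{j=1}^{w-1}(t+j)\qquad\text{with }\alpha>0.$$
It follows that $\chi(0)=-\alpha\,(w-1)!<0$. But $0\ge1-w$, so by (2) the number $\chi(0)$ is the dimension of a vector space. This contradiction shows that $x\notin B$. ∎

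## 4. Remarks

**The intermediate results of [AW].** The non-vanishing theorem [AW, Theorem 3.1] follows at once from Theorem 1. The existence of a member of $|L|$ that is log terminal along $F$ [AW, Lemma 5.3] follows from Theorem 1 and Bertini's theorem for free linear systems.

**Sharpness.** The strict inequality in (a) is needed. For a del Pezzo surface of degree one mapping to a point, with $L=-K_X$, we have $r=1$ and $\dim F=2$, and $|L|$ has a base point. In (b), klt cannot be weakened to log canonical [F, Example 1.5].
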